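\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\NN}{\N^{\N}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cat}{\smallfrown}
\newcommand{\res}{\upharpoonright}
\newcommand{\Kemb}{\sqsubseteq_K}
\newcommand{\Sone}{\sigma(\mathbf{\Sigma}^1_1)}
\newcommand{\Stwo}{\mathbf{\Sigma}^1_2}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{abstract}
  We show that Kakutani embeddability of aperiodic Borel functions is a
  complete $\Stwo$ quasi-order, and that Kakutani equivalence is a complete
  $\Stwo$ equivalence relation, already for continuous functions that are at
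  most two-to-one. In particular, Kakutani embeddability is not a
  well-quasi-order. This answers two questions of Miller and Rosendal. The
  main step is to show that the product of the successor function with the
  shift on $\NN$ does not embed into its generic part.
\end{abstract}

\title[Complexity of Kakutani equivalence]{The complexity of descriptive
Kakutani equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

\subsection*{Basic notions}
A subset of a Polish space is $\Stwo$ if it is a projection of a co-analytic
set. A \emph{quasi-order} is a reflexive transitive binary relation, and a
\emph{well-quasi-order} is one with no infinite antichain and no infinite
strictly descending sequence. A $\Stwo$ quasi-order is \emph{complete} if every
$\Stwo$ quasi-order on a Polish space is its pullback through some Borel
function. Complete $\Stwo$ equivalence relations are defined in the same way.
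Both notions are stronger than being $\Stwo$-complete as a set of pairs.

Suppose that $X$ is a Borel subset of a Polish space and $T \colon X \to X$ is
Borel. The \emph{forward orbit} of $x$ is the set $\{T^n(x) \mid n \in \N\}$,
and we write $x \le_T y$ when $y$ belongs to it. We call $T$ \emph{aperiodic}
if every forward orbit is infinite, in which case $\le_T$ is a partial order. A
set $A \subseteq X$ is \emph{invariant} if $T^{-1}(A) = A$, and the
\emph{components} of $T$ are its restrictions to minimal non-empty invariant
sets. When every point of a set $A$ returns to $A$, the \emph{first-return
function} $T_A$ sends $x \in A$ to the first element of $A$ among
$T(x), T^2(x), \ldots$

A \emph{Kakutani embedding} of $T$ into a Borel function $U \colon Y \to Y$ is
a Borel isomorphism of $T$ with a first-return function of $U$. We write
$T \Kemb U$ if there is one, and call $T$ and $U$ \emph{Kakutani equivalent} if
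$T \Kemb U$ and $U \Kemb T$. For automorphisms, it is traditional to ask
instead for isomorphic first-return functions. Our results cover both
definitions.

\subsection*{The classification problem}
Answering a question of Nadkarni, Miller and Rosendal proved in \cite{MR10}
that the aperiodic Borel automorphisms of uncountable Polish spaces fall into
just two Kakutani equivalence classes, and used this to classify Borel flows up
to time change. They went on to prove a series of embedding theorems for
non-injective functions, aimed at a complete classification. They asked whether
Borel functions are well-quasi-ordered by Kakutani embeddability and, in the
opposite direction, whether Kakutani equivalence is $\Stwo$-complete.

The components of an aperiodic function are trees with a distinguished end, and
Kakutani embeddings are free to stretch their edges. A positive answer to the
first question would therefore be a descriptive counterpart of Nash-Williams's
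theorem that infinite trees are well-quasi-ordered by topological containment
\cite{NW65}.

As for the second question, $\Stwo$-completeness as a set is known for Borel
reducibility of countable Borel equivalence relations \cite{AK00}, for
isomorphism of Borel automorphisms \cite{Cle07}, and for finite Borel
colorability of closed subgraphs of the shift graph \cite{TV21}. Each of these
results requires a way of telling objects apart, and the usual ways are not
available here. The equivalence relations generated by Borel functions are all
hypersmooth \cite{DJK94}, and neither invariant probability measures nor Borel
chromatic numbers survive the stretching of edges.

\subsection*{Two-to-one functions}
We show that the classification problem is as complicated as its definition
allows. A \emph{Borel family} $(U_a)_{a \in \NN}$ of functions is given by a
non-empty Polish space $X$, a Borel set $W \subseteq \NN \times X$, and a Borel
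function $U \colon W \to X$ such that each $U_a = U(a, \cdot)$ maps the section
$W_a$ into itself. Kakutani embeddability is $\Stwo$ on every Borel family of
aperiodic functions (Proposition \ref{prop:upper}), and this is the only
constraint.

\begin{introtheorem} \label{intro:quasiorder}
  Suppose that $\preceq$ is a $\Stwo$ quasi-order on $\NN$. Then there is a
  Borel family $(U_a)_{a \in \NN}$ of aperiodic, at most two-to-one, continuous
  functions on Polish spaces such that
  $a \preceq b \iff U_a \Kemb U_b$ for all $a, b \in \NN$.
\end{introtheorem}

\begin{introtheorem} \label{intro:equivalence}
  Suppose that $E$ is a $\Stwo$ equivalence relation on $\NN$. Then there is a
  family of the same kind such that for all $a, b \in \NN$, the following are
  equivalent:
  \begin{enumerate}
    \item The points $a$ and $b$ are $E$-related.
    \item The functions $U_a$ and $U_b$ are Borel isomorphic.
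    \item The functions $U_a$ and $U_b$ are Kakutani equivalent.
    \item The functions $U_a$ and $U_b$ have Borel isomorphic first-return
      functions on Borel sets meeting all of their forward orbits.
  \end{enumerate}
\end{introtheorem}

Every Polish space admits a Borel injection into $\NN$, and Borel codes for the
members of a Borel family can be chosen to depend on the parameter in a Borel
way. So, in the codes, Kakutani embeddability is a complete $\Stwo$ quasi-order
and Kakutani equivalence is a complete $\Stwo$ equivalence relation. This
answers the second question positively. The answer to the first is negative,
and even countable lists of forbidden functions do not suffice to describe
embeddability into a given one.

\begin{introtheorem} \label{intro:wqo}
  The class of aperiodic, at most two-to-one Borel functions contains each of
  the following:
  \begin{enumerate}
    \item A $\Kemb$-antichain of cardinality $2^{\aleph_0}$.
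    \item A $\Kemb$-chain of the order type of $\R$.
    \item A function $U$ for which there is no sequence $(O_n)_{n \in \N}$ of
      aperiodic Borel functions satisfying
      $V \not\Kemb U \iff \exists n \in \N \ O_n \Kemb V$ for all $V$ in the
      class.
  \end{enumerate}
\end{introtheorem}

By the classification of automorphisms in \cite{MR10}, the functions in these
theorems cannot be taken to be bijections. If one allows them to be
countable-to-one, then our proof also yields families in which all components
of all of the functions are isomorphic to one another. The complexity therefore
does not come from the combinatorics of the individual trees.

\subsection*{The shift on a countable alphabet}
Let $s$ denote the shift, which deletes the first entry of an infinite
sequence. Set $\X = \N \times \NN$, and define $T_\omega \colon \X \to \X$ by
$T_\omega(n, x) = (n + 1, s(x))$. The corresponding function with alphabet
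$2^\N$ in place of $\N$ Kakutani embeds into every Borel function that is not
essentially countable-to-one \cite[Theorem 3]{CLM14}. By the Kuratowski-Ulam
theorem, it therefore embeds into its own restriction to any comeager invariant
Borel set. The obstruction behind our results is that this fails for the
alphabet $\N$.

\begin{introtheorem} \label{intro:shift}
  There is an invariant dense $G_\delta$ set $C \subseteq \X$ such that
  $T_\omega \not\Kemb T_\omega \res C$.
\end{introtheorem}

An embedding would allow one to use the tails of a sequence to make short lists
of guesses for its initial segments, infinitely many of which contain the right
answer. We defeat such guesses in two steps. The first is a Baire category
argument in a topology generated by trees that branch along a filter.
Topologies of this kind go back to \cite{Lou76} (see also \cite[Chapter
7]{Tod10}). Our filter is obtained from a maximality argument, and its role
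resembles that of the idempotent ultrafilter in the Galvin-Glazer proof of
Hindman's theorem. The second step is the familiar device of defeating guesses
by choosing a sequence at random.

To pass from one obstruction to arbitrary $\Stwo$ quasi-orders, we associate
with each tree the set of sequences that dominate none of its branches. This
use of non-dominating sets comes from \cite{TV21}. We combine it with a
self-referential construction in the manner of Kleene's recursion theorem and
Rosser's trick \cite{Ros36}, in which co-analytic uniformization singles out
one unwanted embedding to be destroyed.

\subsection*{Organization}
The background that we need is collected in \S\ref{sec:prelim}. The Baire
category argument occupies \S\ref{sec:filters}. In \S\ref{sec:nonembedding}, we
prove a parametrized form of Theorem \ref{intro:shift}. In
\S\ref{sec:realization}, we prove the main technical result, from which
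Theorems \ref{intro:quasiorder}, \ref{intro:equivalence}, and \ref{intro:wqo}
are derived in \S\ref{sec:Kakutani}. We work in $\mathsf{ZFC}$ throughout.

\section{Preliminaries} \label{sec:prelim}

This section contains the facts from descriptive set theory on which the proofs
depend.

A \emph{tree} on a set $A$ is a non-empty subset of $A^{<\N}$ closed under
initial segments. We use $[R]$ for the set of infinite branches of a tree $R$,
and $\cat$ for concatenation. Let $\Tr$ denote the compact zero-dimensional
space of trees on $\N$, and let $\WF$ denote the set of \emph{well-founded}
ones, that is, those with no infinite branch.

\begin{proposition} \label{prop:trees}
  Suppose that $X$ is a zero-dimensional Polish space and $C \subseteq X$ is
  co-analytic. Then $C$ is the pre-image of $\WF$ under a continuous function
  from $X$ to $\Tr$.
\end{proposition}

\begin{proof}
  This is \cite[Theorem 27.1]{Kec95}.
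\end{proof}

The following form of the recursion theorem is enough for our purposes.

\begin{proposition} \label{prop:recursion}
  Suppose that $X$ is a zero-dimensional Polish space. Then there is a
  continuous function $Z \colon \NN \times X \to \Tr$ such that for every
  co-analytic set $C \subseteq \NN \times X$, there exists $p \in \NN$ with
  $Z(p, x) \in \WF \iff (p, x) \in C$ for all $x \in X$.
\end{proposition}

\begin{proof}
  Fix a co-analytic set $G \subseteq \NN \times (\NN \times X)$ having every
  co-analytic subset of $\NN \times X$ as a section \cite[Theorem 26.1]{Kec95}.
  Obtain $Z$ by applying Proposition \ref{prop:trees} to
  $\{(p, x) \mid (p, (p, x)) \in G\}$. Given $C$, take $p$ with $G_p = C$.
\end{proof}

We need three uniformization theorems. As usual, $\Sone$ is the
$\sigma$-algebra generated by the analytic sets. It is closed under Borel
pre-images.

\begin{theorem}[Kond\^o] \label{thm:Kondo}
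  Suppose that $X$ and $Y$ are Polish spaces and $V \subseteq X \times Y$ is
  co-analytic. Then there is a co-analytic set $V^* \subseteq V$ such that
  $V^*_x$ is a singleton whenever $V_x$ is non-empty.
\end{theorem}

\begin{proof}
  This is \cite[Theorem 36.14]{Kec95}.
\end{proof}

\begin{theorem}[Jankov-von Neumann] \label{thm:JvN}
  Every analytic subset of a product $X \times Y$ of Polish spaces contains the
  graph of a $\Sone$-measurable function defined on its projection to $X$.
\end{theorem}

\begin{proof}
  This is \cite[Theorem 18.1]{Kec95}.
\end{proof}

\begin{theorem}[Lusin-Novikov] \label{thm:LN}
  A Borel function $\rho \colon X \to Y$ between Borel subsets of Polish spaces
  is countable-to-one if and only if there is a Borel function
  $c \colon X \to \N$ for which $x \mapsto (c(x), \rho(x))$ is injective.
\end{theorem}

\begin{proof}
  For the non-trivial direction, apply \cite[Theorem 18.10]{Kec95} to
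  $\{(\rho(x), x) \mid x \in X\}$.
\end{proof}

We will quantify over Borel functions by means of the following coding.

\begin{proposition} \label{prop:codes}
  Suppose that $X$ and $Y$ are Polish spaces. Then there are a co-analytic set
  $D \subseteq \NN$ and an analytic set $F \subseteq \NN \times X \times Y$
  such that the sections $F_e$, for $e \in D$, are precisely the graphs of the
  Borel functions from $X$ to $Y$.
\end{proposition}

\begin{proof}
  Identify $Y$ with a Borel subset of $2^\N$. By \cite[Theorem 35.5]{Kec95},
  there are a co-analytic set $D' \subseteq \NN$ and sets
  $A, C \subseteq \NN \times (X \times \N)$, the first analytic and the second
  co-analytic, such that $A_e = C_e$ for all $e \in D'$, and these sections are
  precisely the Borel subsets of $X \times \N$. Let $F'$ be the analytic set of
  $(e, x, y) \in \NN \times X \times 2^\N$ such that $(x, n) \in A_e$ whenever
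  $y(n) = 1$, and $(x, n) \notin C_e$ whenever $y(n) = 0$. Set
  $D = \{e \in D' \mid F'_e \subseteq X \times Y\}$ and
  $F = F' \cap (\NN \times X \times Y)$.
\end{proof}

For $e \in D$, we write $f_e$ for the function with graph $F_e$. Consider a
Borel condition on some parameters, points $x_1, \ldots, x_k$, and the values
$f_e(x_1), \ldots, f_e(x_k)$. Its conjunction with $e \in D$ is co-analytic in
$e$, the points, and the parameters, since it asserts that the condition holds
of all $y_1, \ldots, y_k$ with $(e, x_j, y_j) \in F$. It remains so after
quantification over $\N$ and universal quantification over Polish spaces.

The topology of \S\ref{sec:filters} need not be second countable, but the next
fact applies to it nonetheless.

\begin{theorem}[Nikod\'ym] \label{thm:Nikodym}
  Suppose that $X$ is a Polish space. Then every $\Sone$ subset of $X$ has the
  Baire property with respect to every finer topology on $X$.
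\end{theorem}

\begin{proof}
  In any topological space, the sets with the Baire property form a
  $\sigma$-algebra closed under the Souslin operation \cite[Corollary
  29.14]{Kec95}. Every analytic set arises by applying this operation to sets
  that are closed in the Polish topology, and hence in the finer one.
\end{proof}

For $y \in \NN$, let $\mu_y$ denote the product, over $j \in \N$, of the
uniform probability measures on the sets $\{0, \ldots, y(j)\}$. We regard it as
a complete measure on $\NN$.

\begin{proposition} \label{prop:measures}
  Suppose that $A \subseteq \NN$ is in $\Sone$. Then $A$ is $\mu_y$-measurable
  for all $y \in \NN$, and $y \mapsto \mu_y(A)$ is $\Sone$-measurable.
\end{proposition}

\begin{proof}
  Analytic sets are universally measurable \cite[Theorem 21.10]{Kec95}. As
  $y \mapsto \mu_y$ is Borel, the set $\{y \mid \mu_y(A) > r\}$ is analytic
  whenever $A$ is analytic and $r \in \R$ \cite[Theorem 29.26]{Kec95}. The sets
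  satisfying the conclusion are closed under complements and countable disjoint
  unions, and the analytic sets are closed under finite intersections, so the
  $\pi$-$\lambda$ theorem completes the proof.
\end{proof}

Let $\Phi$ denote the Polish space of functions
$\phi \colon \N^{<\N} \to \N^{<\N}$. Given $Q, R \in \Tr$, we say that $\phi$
is \emph{monotone from $Q$ to $R$} if $\phi(Q) \subseteq R$ and $\phi(v)$
properly extends $\phi(u)$ whenever $u, v \in Q$ and $v$ properly extends $u$.
If there is such a function and $R$ is well-founded, then so is $Q$.

\begin{proposition} \label{prop:monotone}
  Suppose that $Q \in \WF$. Then there are a Borel set $A \subseteq \Tr$
  containing $\Tr \setminus \WF$ and a Borel function $R \mapsto \phi_R$ from
  $A$ to $\Phi$ such that $\phi_R$ is monotone from $Q$ to $R$ for all
  $R \in A$.
\end{proposition}

\begin{proof}
  By well-founded recursion on $u \in Q$, define Borel sets $A_{u, v}$ for all
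  $v \in \N^{<\N}$, putting $R$ into $A_{u, v}$ if and only if $v \in R$ and
  \[
    \forall i \in \N \ \bigl( u \cat (i) \in Q \implies
      \exists j \in \N \ R \in A_{u \cat (i), v \cat (j)} \bigr).
  \]
  By induction, $R \in A_{u, v}$ whenever $v$ lies on an infinite branch of
  $R$. Set $A = A_{\emptyset, \emptyset}$. For $R \in A$, let $\phi_R$ take the
  value $\emptyset$ at $\emptyset$ and off of $Q$. For $u \cat (i) \in Q$, set
  $\phi_R(u \cat (i)) = \phi_R(u) \cat (j)$, where $j$ is least such that
  $R \in A_{u \cat (i), \phi_R(u) \cat (j)}$.
\end{proof}

\section{A Baire category argument} \label{sec:filters}

Here we construct a sequence with infinitely many distinguished entries, each
of which bounds a given function of the tail that follows the \emph{next}
distinguished entry. One cannot simply choose these entries one after another,
as each must wait for all later ones.

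\begin{theorem} \label{thm:tails}
  Suppose that $q_n \colon \NN \to \N$ is $\Sone$-measurable for all
  $n \in \N$. Then there exist $h \in \NN$ and natural numbers
  $a_0 < a_1 < \cdots$ such that
  \[
    \forall j \in \N \quad h(a_j) \ge q_{a_{j+1}}(s^{a_{j+1} + 1}(h)).
  \]
\end{theorem}

\begin{proof}
  A \emph{pattern} is a pair $(a, u)$, where $a \in \N$ and $u$ is a finite
  word in the alphabet $\N \cup \{*\}$. We think of $u$ as occupying positions
  $a + 1, \ldots, a + |u|$, with stars marking entries that have yet to be
  chosen. For $k \in \N$, let $u[k]$ be the result of replacing every star in
  $u$ with $k$. Let $\calP$ be the countable set of patterns, and call the
  elements of $\calM = \calP \times \N$ \emph{moves}. Moves act on patterns by
  \[
    (a, u) \cdot ((b, v), k) = (a, u[k] \cat 0^l \cat (*) \cat v),
  \]
  where $l = \max(0, b - a - |u| - 1)$. When $b > a + |u|$, the displayed star
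  is thus at position $b$. For $r \in \calM^{<\N}$, let $\sigma \cdot r$ be the
  result of applying the entries of $r$ to the pattern $\sigma$ in order.

  Each move lengthens the word and fills in all of its old stars. So for
  $z \in \calM^\N$, the words of the patterns $\sigma \cdot (z \res n)$
  converge to a sequence $K(\sigma, z) \in \NN$. The function
  $K(\sigma, \cdot)$ is continuous for the product of the discrete topologies,
  and
  \begin{equation} \label{eq:associative}
    K(\sigma, r \cat z) = K(\sigma \cdot r, z).
  \end{equation}
  The amount of padding used by a move depends on the pattern $(a, u)$ only
  through $a + |u|$. Consequently, if $a + |w| = b$ and $k$ is the second
  coordinate of $z(0)$, then
  \begin{equation} \label{eq:tail}
    K((a, w \cat v), z) = w[k] \cat K((b, v), z).
  \end{equation}

  All filters below are proper. Given a filter $\calG$ on $\calP$, we say that
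  $L \subseteq \calM$ is \emph{$\calG$-large} if
  \[
    \{\tau \in \calP \mid (\tau, k) \in L \text{ for all but finitely many }
      k \in \N\} \in \calG.
  \]
  These sets form a filter on $\calM$. We say that $A \subseteq \calP$ is
  \emph{$\calG$-stable} if $\{m \in \calM \mid \sigma \cdot m \in A\}$ is
  $\calG$-large for all $\sigma \in A$. Stability is preserved by finite
  intersections, and by enlarging $\calG$. Finally, we say that $\calG$ is
  \emph{admissible} if it has a base of $\calG$-stable sets and contains each
  of the sets $\calP_n = \{(a, u) \in \calP \mid a \ge n\}$.

  As moves do not change the first coordinate of a pattern, the sets $\calP_n$
  generate an admissible filter. The union of a non-empty chain of admissible
  filters is admissible, so Zorn's lemma yields a maximal admissible filter
  $\calG$, which we now fix.

  A \emph{$\calG$-tree} is a tree $H$ on $\calM$ such that
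  $\{m \mid r \cat (m) \in H\}$ is $\calG$-large for all $r \in H$. The
  intersection of two $\calG$-trees is a $\calG$-tree, as is
  $H / r = \{r' \mid r \cat r' \in H\}$ for $r \in H$. Call a set \emph{basic}
  if it has the form $r \cat [H] = \{r \cat z \mid z \in [H]\}$, where
  $r \in \calM^{<\N}$ and $H$ is a $\calG$-tree.

  \begin{lemma} \label{lem:topology}
    The basic sets form a base for a topology on $\calM^\N$ that refines the
    product topology. In this topology, no non-empty open set is meager, and
    each function $z \mapsto r \cat z$ is a homeomorphism onto an open set.
  \end{lemma}

  \begin{proof}
    If $z$ lies in a basic set and $n$ is sufficiently large, then the elements
    of this set that extend $z \res n$ form a basic set
    $(z \res n) \cat [H]$. As $\calG$-trees are closed under finite
    intersections, the basic sets form a base. It contains all cylinders, since
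    $\calM^{<\N}$ is a $\calG$-tree.

    Given dense open sets $O_n$, every non-empty open set contains a decreasing
    sequence of basic sets $r_n \cat [H_n] \subseteq O_n$ with $|r_n| \ge n$.
    For the usual complete metric on $\calM^\N$, these are non-empty closed
    sets whose diameters tend to zero, so they have a common point. Finally,
    under $z \mapsto r \cat z$, the image of a basic set is basic, and the
    pre-image of a basic set is basic or empty.
  \end{proof}

  For the rest of the proof, meagerness refers to this topology. We say that a
  pattern $\sigma = (a, u)$ is \emph{decisive} if there are a $\calG$-tree
  $H_\sigma$ and a number $d_\sigma \in \N$ for which the set
  \[
    N_\sigma = \{z \in [H_\sigma] \mid q_a(K(\sigma, z)) \neq d_\sigma\}
  \]
  is meager. Let $D$ be the set of decisive patterns, and fix such $H_\sigma$
  and $d_\sigma$ for each $\sigma \in D$.

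  \begin{lemma} \label{lem:decisive}
    The set $D$ belongs to $\calG$.
  \end{lemma}

  \begin{proof}
    If $\sigma \in D$ and $(m) \in H_\sigma$, then \eqref{eq:associative} and
    Lemma \ref{lem:topology} show that $H_\sigma / (m)$ and $d_\sigma$ witness
    that $\sigma \cdot m$ is decisive. So $D$ is $\calG$-stable.

    We next check that $D$ meets every non-empty $\calG$-stable set $A$. Fix
    $\sigma = (a, u) \in A$, and let $H$ be the set of $r \in \calM^{<\N}$ such
    that $\sigma \cdot (r \res n) \in A$ for all $n \le |r|$. Stability ensures
    that $H$ is a $\calG$-tree. By Theorem \ref{thm:Nikodym}, the countably
    many fibers of $q_a(K(\sigma, \cdot))$ have the Baire property. As $[H]$ is
    open and non-meager, one of them is comeager in a basic set
    $r \cat [H'] \subseteq [H]$. Then $r \in H$, so $\sigma \cdot r \in A$.
    Moreover, \eqref{eq:associative} and Lemma \ref{lem:topology} show that
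    $H'$ witnesses that $\sigma \cdot r \in D$.

    It follows that the sets $A \cap D$, where $A \in \calG$ is $\calG$-stable,
    form a base for an admissible filter containing $\calG \cup \{D\}$. By
    maximality, this filter is $\calG$.
  \end{proof}

  Let $H^*$ be the set of finite sequences $(m_j)_{j < l}$ of moves
  $m_j = (\tau_j, k_j)$, where $\tau_j = (a_j, v_j)$, that satisfy the
  following conditions for all $j < l$:
  \begin{enumerate}
    \item[(a)] $\tau_j \in D$ and $k_j \ge d_{\tau_j}$.
    \item[(b)] If $j > 0$, then $a_j > a_{j-1} + |v_{j-1}|$.
    \item[(c)] $(m_{j+1}, \ldots, m_{l-1}) \in H_{\tau_j}$.
  \end{enumerate}
  To extend a sequence in $H^*$, a move must satisfy finitely many
  requirements. Each holds on a $\calG$-large set: by Lemma \ref{lem:decisive}
  in the case of (a), because $\calG$ contains every $\calP_n$ in the case of
  (b), and because each $H_{\tau_j}$ is a $\calG$-tree in the case of (c). So
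  $H^*$ is a $\calG$-tree. By Lemma \ref{lem:topology}, there exists
  $z \in [H^*]$ outside of the countably many meager sets $r \cat N_\tau$,
  where $r \in \calM^{<\N}$ and $\tau \in D$.

  Write $z(j) = (\tau_j, k_j)$ and $\tau_j = (a_j, v_j)$, and set
  $z_j = s^{j+1}(z)$ and $y_j = K(\tau_j, z_j)$. Condition (c) and the choice
  of $z$ ensure that $z_j \in [H_{\tau_j}] \setminus N_{\tau_j}$, so
  $q_{a_j}(y_j) = d_{\tau_j} \le k_j$. By (b), \eqref{eq:associative}, and
  \eqref{eq:tail},
  \[
    y_j = v_j[k_{j+1}] \cat 0^{a_{j+1} - a_j - |v_j| - 1} \cat (k_{j+2})
      \cat y_{j+1}.
  \]
  Set $h = 0^{a_0} \cat (k_1) \cat y_0$. By induction, $h(a_j) = k_{j+1}$ and
  $s^{a_j + 1}(h) = y_j$ for all $j \in \N$. As
  $k_{j+1} \ge q_{a_{j+1}}(y_{j+1})$, the theorem follows.
\end{proof}

\section{Non-embeddability} \label{sec:nonembedding}

We now turn Theorem \ref{thm:tails} into an obstruction to Kakutani
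embeddability. In the following proposition, one should view $C_n$ as providing
a list of guesses for $x \res n$ on the basis of $s^n(x)$. The hypothesis is
that every later tail bounds the length of this list.

\begin{proposition} \label{prop:guesses}
  Suppose that the sets $C_n \subseteq \NN$ and the functions
  $p_k \colon \NN \to \N$ are $\Sone$-measurable, and that
  \[
    |\{x' \in C_n \mid s^n(x') = s^n(x)\}| \le p_k(s^k(x))
  \]
  for all $x \in \NN$ and $n < k$. Then some $x \in \NN$ belongs to only
  finitely many of the sets $C_n$.
\end{proposition}

\begin{proof}
  Let $r_k(y)$ be the least $r \in \N$ with
  $\mu_y(\{x \mid p_k(x) > r\}) \le 2^{-k}$. By Proposition
  \ref{prop:measures}, each $r_k$ is $\Sone$-measurable. Apply Theorem
  \ref{thm:tails} to the functions $q_n = (n+1) 2^{n+1} r_{n+1}$ to obtain $h$
  and $(a_j)_{j \in \N}$.

  Fix $j \in \N$, and set $k = a_{j+1} + 1$ and $r = r_k(s^k(h))$, so that
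  $h(a_j) \ge k 2^k r$. As $s^k$ sends $\mu_h$ to $\mu_{s^k(h)}$, the set
  $G = \{x \mid p_k(s^k(x)) \le r\}$ has $\mu_h$-measure at least $1 - 2^{-k}$.

  Suppose that $a_j < n \le a_{j+1}$. With respect to $\mu_h$, the sequence
  $x \res n$ is independent of $s^n(x)$, and is uniformly distributed on a set
  with at least $h(a_j) + 1$ elements. As $n < k$, every fiber of $s^n$
  contains at most $r$ points of $C_n \cap G$. Fubini's theorem therefore gives
  \[
    \mu_h(C_n \cap G) \le \frac{r}{h(a_j) + 1} \le \frac{1}{k 2^k}.
  \]
  There are fewer than $k$ such $n$, so
  \[
    \mu_h \Bigl( \bigcup_{a_j < n \le a_{j+1}} C_n \Bigr)
      \le 2^{-k} + 2^{-k} = 2^{-a_{j+1}}.
  \]
  These bounds are summable over $j$. By the Borel-Cantelli lemma,
  $\mu_h$-almost every $x$ is as desired.
\end{proof}

Recall that $T_\omega$ is the function on $\X = \N \times \NN$ given by
$T_\omega(n, x) = (n + 1, s(x))$. Define $T_2 \colon \X \to \X$ by
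\[
  T_2(n, (k) \cat y) =
  \begin{cases}
    (n, (k - 1) \cat y) & \text{if $k > 0$,} \\
    (n + 1, y) & \text{if $k = 0$.}
  \end{cases}
\]
Both functions are continuous and countable-to-one, and $T_2$ is at most
two-to-one. We think of a point $(n, x)$ as having its entries at positions
$n, n + 1, \ldots$ Applying a permutation of $\N$ at each position gives an
automorphism of $T_\omega$. These automorphisms act transitively on
$\{0\} \times \NN$, so all components of $T_\omega$ are isomorphic.

\emph{For the remainder of the paper, $T$ denotes either $T_2$ or $T_\omega$.}

The \emph{level} of a point $\xi = (n, x)$ is $\ell(\xi) = n$. For $m > n$, set
$\xi^m = s^{m-n}(x)$. Define $g_\xi \in \NN$ by
\[
  g_\xi(m) = \max(\{m\} \cup \{x(j) \mid n + j < m\}).
\]
The following properties can be read off from the definitions:
\begin{enumerate}
  \item[(T1)] $(n, x) \le_T (n + 1, s(x))$.
  \item[(T2)] Along each forward orbit, the level is non-decreasing and tends
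    to infinity. In particular, $T$ is aperiodic.
  \item[(T3)] If $\xi \le_T \zeta$ and $\ell(\zeta) < m$, then
    $\xi^m = \zeta^m$.
  \item[(T4)] $g_\xi(m) = g_{T(\xi)}(m)$ for all sufficiently large $m$.
\end{enumerate}
Associate with each $Z \in \Tr$ the set
\[
  B(Z) = \{\xi \in \X \mid \forall \beta \in [Z] \ \exists^\infty m \in \N
    \ g_\xi(m) < \beta(m)\},
\]
where $\exists^\infty$ means ``for infinitely many.''

\begin{proposition} \label{prop:B}
  The set $\{(Z, \xi) \in \Tr \times \X \mid \xi \in B(Z)\}$ is $G_\delta$,
  each $B(Z)$ is $T$-invariant, and $B(Z) = \X$ for all $Z \in \WF$.
\end{proposition}

\begin{proof}
  As $g_\xi$ tends to infinity, $\xi \notin B(Z)$ if and only if there exist
  $c \in \N$ and $\beta \in [Z]$ with $\beta(m) \le \max(c, g_\xi(m))$ for all
  $m$. By K\"onig's lemma, this is equivalent to
  \[
    \exists c \in \N \ \forall k \in \N \ \exists u \in Z \cap \N^k
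      \ \forall m < k \quad u(m) \le \max(c, g_\xi(m)).
  \]
  For fixed $c$ and $k$, the remaining condition is clopen, since
  $g_\xi \res k$ is a locally constant function of $\xi$ and only finitely many
  $u$ obey the bound. This proves the first assertion. The second follows from
  (T4), and the third holds vacuously.
\end{proof}

A \emph{weak embedding} of an aperiodic Borel function $U$ into an aperiodic
Borel function $V$ is a countable-to-one Borel function $\rho$ between their
domains that is constant on no forward orbit and satisfies
$x \le_U y \implies \rho(x) \le_V \rho(y)$. Every Kakutani embedding is a weak
embedding, and so is the restriction of a weak embedding to an invariant Borel
set.

\begin{theorem} \label{thm:nonembedding}
  Suppose that $J$ is a Borel subset of a Polish space,
  $Z \colon J \to \Tr \setminus \WF$ is Borel, and
  $Y = \{(i, \xi) \in J \times \X \mid \xi \in B(Z(i))\}$. Then there is no
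  weak embedding of $T$ into $(\id \times T) \res Y$.
\end{theorem}

\begin{proof}
  Suppose that $\rho$ is such a weak embedding. Write
  $\rho(n, y) = (\iota_n(y), \eta_n(y))$ and set
  $\lambda_n(y) = \ell(\eta_n(y))$. For all $x \in \NN$, property (T1) ensures
  that $\iota_n(s^n(x)) = \iota_0(x)$ for all $n$, and that
  \[
    \eta_0(x) \le_T \eta_1(s(x)) \le_T \eta_2(s^2(x)) \le_T \cdots.
  \]
  The points $(n, s^n(x))$ are cofinal in the forward orbit of $(0, x)$. So if
  the displayed sequence were eventually constant, then $\rho$ would be
  constant on a forward orbit. By (T2), the sequence
  $(\lambda_n(s^n(x)))_{n \in \N}$ is therefore non-decreasing and unbounded.

  By Theorem \ref{thm:LN}, there is a Borel function $c \colon \NN \to \N$ for
  which $x \mapsto (c(x), \rho(0, x))$ is injective. By Theorem \ref{thm:JvN},
  there is a $\Sone$-measurable function $i \mapsto \beta_i$ on $J$ with
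  $\beta_i \in [Z(i)]$. Let $C_n$ be the set of $x \in \NN$ such that
  $c(x) \le n$ and there exists $m \in \N$ with
  \begin{equation} \label{eq:caught}
    \lambda_n(s^n(x)) < m \le \lambda_{n+1}(s^{n+1}(x))
    \quad \text{and} \quad g_{\eta_0(x)}(m) < \beta_{\iota_0(x)}(m).
  \end{equation}
  These sets are in $\Sone$. As $\eta_0(x) \in B(Z(\iota_0(x)))$, the last
  inequality holds for infinitely many $m$. The finite intervals appearing in
  \eqref{eq:caught} cover all $m > \lambda_0(x)$, so every $x \in \NN$ belongs
  to infinitely many of the sets $C_n$.

  We now fix $n \in \N$ and $y \in \NN$, and count the $x \in C_n$ with
  $s^n(x) = y$. For all such $x$, the index $\iota_0(x)$ equals
  $i = \iota_n(y)$. Suppose that $m$ is as in \eqref{eq:caught}, and write
  $\eta_0(x) = (l, w)$. Then $l < m$, and the first $m - l$ entries of $w$ are
  less than $\beta_i(m)$. By (T3), the remaining entries form the sequence
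  $\eta_n(y)^m$, which depends only on $y$, $n$, and $m$. So for each $m$,
  there are at most $m \beta_i(m)^m$ possibilities for $\rho(0, x)$. As there
  are at most $n + 1$ possibilities for $c(x)$, we obtain
  \[
    |\{x \in C_n \mid s^n(x) = y\}|
      \le (n + 1) \sum_{m = 1}^{\lambda_{n+1}(s(y))} m \beta_i(m)^m.
  \]
  As $\iota_k(s^k(x))$ is independent of $k$ and $\lambda_k(s^k(x))$ is
  non-decreasing in $k$, the $\Sone$-measurable functions
  \[
    p_k(y) = k \sum_{m = 1}^{\lambda_k(y)} m \beta_{\iota_k(y)}(m)^m
  \]
  satisfy the hypothesis of Proposition \ref{prop:guesses}. Hence some $x$
  belongs to only finitely many of the sets $C_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:shift}]
  Let $Z$ be the tree of initial segments of $(m + 1)_{m \in \N}$, and set
  $C = B(Z)$. This set is invariant and $G_\delta$ by Proposition \ref{prop:B}.
  It is dense, since it contains $(n, x)$ whenever $x$ is eventually zero. Now
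  apply Theorem \ref{thm:nonembedding} with $J$ a singleton.
\end{proof}

\section{A realization theorem} \label{sec:realization}

We come now to the main technical result. An \emph{invariant embedding} of $U$
into $V$ is a Borel isomorphism of $U$ with the restriction of $V$ to an
invariant Borel set. Every invariant embedding is a Kakutani embedding.

\begin{theorem} \label{thm:main}
  Suppose that $\preceq$ is a $\Stwo$ quasi-order on $\NN$. Then there are a
  Polish space $I$ and a $G_\delta$ set $W \subseteq \NN \times (I \times \X)$,
  with $(\id \times T)$-invariant sections, such that the functions
  $U_a = (\id \times T) \res W_a$ have the following properties for all
  $a, b \in \NN$:
  \begin{enumerate}
    \item If $a \preceq b$, then there is an invariant embedding of $U_a$ into
      $U_b$.
    \item If there is a weak embedding of $U_a$ into $U_b$, then $a \preceq b$.
  \end{enumerate}
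\end{theorem}

\begin{proof}
  By Proposition \ref{prop:trees}, there is a continuous function
  $Q \colon (\NN)^3 \to \Tr$ such that
  $a \preceq b \iff \exists w \in \NN \ Q(a, b, w) \in \WF$. Let $L$ be the
  Polish space of finite sequences of elements of $\NN \times \NN \times \Phi$.
  Given $R \in \Tr$, we say that $u = (c_{j+1}, w_j, \phi_j)_{j < k} \in L$ is
  an \emph{$R$-chain from $a$ to $b$} if, after setting $c_0 = a$, we have
  $c_k = b$ and $\phi_j$ is monotone from $Q(c_j, c_{j+1}, w_j)$ to $R$ for all
  $j < k$. We will use three properties of this notion:
  \begin{enumerate}
    \item[(a)] The empty sequence is an $R$-chain from $a$ to $a$.
    \item[(b)] If $R \subseteq R'$, then every $R$-chain is an $R'$-chain.
    \item[(c)] If $R \in \WF$ and there is an $R$-chain from $a$ to $b$, then
      $a \preceq b$.
  \end{enumerate}
  To see (c), note that each $Q(c_j, c_{j+1}, w_j)$ is then well-founded, so
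  that $c_j \preceq c_{j+1}$.

  The set of $(R, a, b, u)$ for which $u$ is an $R$-chain from $a$ to $b$ is
  closed. Proposition \ref{prop:trees} therefore yields a continuous function
  $\Theta \colon \Tr \times \NN \times \NN \to \Tr$ such that
  \[
    \Theta(R, a, b) \in \WF \iff \text{there is no $R$-chain from $a$ to $b$.}
  \]

  We first carry out the construction relative to a parameter $p \in \NN$. Let
  $Z$ be the function given by Proposition \ref{prop:recursion} for the space
  $2 \times (\NN)^3$, and write $Z^p_j(t) = Z(p, (j, t))$. For
  $t = (a, b, e) \in (\NN)^3$, define an increasing sequence of trees by
  \[
    R^p_0(t) = Z^p_0(t) \quad \text{and} \quad
    R^p_{n+1}(t) = R^p_n(t) \cup \Theta(R^p_n(t), a, b).
  \]
  Each of these depends continuously on $p$ and $t$. Set
  $I = (\NN)^3 \times \N \times L$. For $c \in \NN$, let $J^p_c$ be the set of
  $(t, n, u) \in I$ such that $u$ is an $R^p_n(t)$-chain from the first
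  coordinate of $t$ to $c$. Define
  \[
    W^p_c = \{((t, n, u), \xi) \in J^p_c \times \X \mid \xi \in B(Z^p_1(t))\}
  \]
  and $U^p_c = (\id \times T) \res W^p_c$. The relation $i \in J^p_c$ is closed
  in $(p, c, i)$. So by Proposition \ref{prop:B}, the sets $W^p_c$ are
  invariant, and the relation $x \in W^p_c$ is $G_\delta$ in $(p, c, x)$.

  Fix a coding $(f_e)_{e \in D}$ of the Borel functions from $I \times \X$ to
  $\N \times (I \times \X)$ as in Proposition \ref{prop:codes}, and let
  $\rho_e$ be the second coordinate of $f_e$. Let $P$ be the set of pairs
  $(p, (a, b, e))$ such that $e \in D$ and the following hold for all
  $x, y \in W^p_a$:
  \begin{itemize}
    \item $\rho_e(x) \in W^p_b$.
    \item $f_e(x) = f_e(y) \implies x = y$.
    \item $x \le_{\id \times T} y \implies
      \rho_e(x) \le_{\id \times T} \rho_e(y)$.
    \item $\exists n \in \N \ \rho_e(x) \neq \rho_e((\id \times T)^n(x))$.
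  \end{itemize}
  By the remarks after Proposition \ref{prop:codes}, the set $P$ is
  co-analytic. By Theorem \ref{thm:LN}, there is a weak embedding of $U^p_a$
  into $U^p_b$ if and only if $(p, (a, b, e)) \in P$ for some $e$.

  The set $V = \{(p, t) \mid \forall n \in \N \ R^p_n(t) \in \WF\}$ is also
  co-analytic. Let $V^* \subseteq V$ be as in Theorem \ref{thm:Kondo}, so that
  $V^*_p$ is a singleton whenever $V_p$ is non-empty. Apply the defining
  property of $Z$ to the co-analytic set of $(p, (j, t))$ such that either
  $j = 0$ and $(p, t) \in P$, or $j = 1$ and $(p, t) \in V^*$. We obtain
  $p \in \NN$ such that for all $t \in (\NN)^3$,
  \begin{equation} \label{eq:fixed}
    Z^p_0(t) \in \WF \iff t \in P_p
    \quad \text{and} \quad
    Z^p_1(t) \in \WF \iff t \in V^*_p.
  \end{equation}
  We fix this $p$, drop it from all superscripts, and let $W$ be the set with
  sections $W_c$.

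  \begin{lemma} \label{lem:illfounded}
    For all $t \in (\NN)^3$, there exists $n \in \N$ with $R_n(t) \notin \WF$.
  \end{lemma}

  \begin{proof}
    Otherwise $V_p$ is non-empty, so $V^*_p$ has a unique element
    $t = (a, b, e)$, and every $R_n(t)$ is well-founded. In particular,
    $Z_0(t)$ is well-founded, so \eqref{eq:fixed} yields a weak embedding of
    $U_a$ into $U_b$. The tree $Z_1(t)$ is also well-founded by
    \eqref{eq:fixed}, so $B(Z_1(t)) = \X$. Together with (a), this shows that
    $W_a$ contains $\{(t, 0, \emptyset)\} \times \X$. Hence there is a weak
    embedding of $T$ into $U_b$.

    On the other hand, each tree $\Theta(R_n(t), a, b)$ is well-founded, being
    contained in $R_{n+1}(t)$. So there is no $n$ for which there is an
    $R_n(t)$-chain from $a$ to $b$. It follows that every $(t', n, u) \in J_b$
    has $t' \neq t$, and therefore $Z_1(t') \notin \WF$ by \eqref{eq:fixed}.
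    Theorem \ref{thm:nonembedding} now rules out a weak embedding of $T$ into
    $U_b$, a contradiction.
  \end{proof}

  To prove (1), suppose that $a \preceq b$, and fix $w \in \NN$ with
  $Q(a, b, w) \in \WF$. Let $A$ and $R \mapsto \phi_R$ be the result of
  applying Proposition \ref{prop:monotone} to this tree. By Lemma
  \ref{lem:illfounded}, for every $t \in (\NN)^3$ there is a least number
  $k(t)$ with $R_{k(t)}(t) \in A$. The function $k$ is Borel, as is the
  function $\psi$ given by $\psi(t) = \phi_{R_{k(t)}(t)}$. By (b), the formula
  \[
    \theta(t, n, u) = (t, n + k(t), u \cat ((b, w, \psi(t))))
  \]
  defines a Borel injection $\theta \colon J_a \to J_b$. As $\theta$ leaves $t$
  unchanged, the section of $W_a$ at any $i \in J_a$ is the same as that of
  $W_b$ at $\theta(i)$. So $(i, \xi) \mapsto (\theta(i), \xi)$ is an invariant
  embedding of $U_a$ into $U_b$. (Here and below, we use the fact that
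  injective Borel images of Borel sets are Borel \cite[Corollary 15.2]{Kec95}.)

  To prove (2), suppose that there is a weak embedding of $U_a$ into $U_b$, and
  fix $e$ such that $t = (a, b, e)$ is in $P_p$. Then $R_0(t) \in \WF$ by
  \eqref{eq:fixed}. Lemma \ref{lem:illfounded} therefore yields $n \in \N$ with
  $R_n(t) \in \WF$ and $R_{n+1}(t) \notin \WF$. As the union of two
  well-founded trees is well-founded, $\Theta(R_n(t), a, b) \notin \WF$. So
  there is an $R_n(t)$-chain from $a$ to $b$, and (c) ensures that
  $a \preceq b$.
\end{proof}

\section{Kakutani embeddability and equivalence} \label{sec:Kakutani}

It remains to derive the results stated in the introduction. We begin with the
upper bound.

\begin{proposition} \label{prop:upper}
  Suppose that $(U_a)_{a \in \NN}$ and $(V_b)_{b \in \NN}$ are Borel families
  of aperiodic functions. Then $\{(a, b) \mid U_a \Kemb V_b\}$ is $\Stwo$.
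\end{proposition}

\begin{proof}
  An aperiodic function sends each point to its immediate successor in the
  associated order, and the order associated with a first-return function is a
  restriction of the original one. So a Borel function $\pi$ from the domain of
  $U_a$ to that of $V_b$ is a Kakutani embedding if and only if
  $x \le_{U_a} y \iff \pi(x) \le_{V_b} \pi(y)$ for all $x$ and $y$. Every such
  $\pi$ extends to a Borel function $f_e$ between the ambient Polish spaces. By
  the remarks after Proposition \ref{prop:codes}, the assertion that $f_e$
  restricts to such a function is co-analytic in $(a, b, e)$.
\end{proof}

In the following proofs, we take $T = T_2$. Taking $T = T_\omega$ instead gives
the countable-to-one families, with all components isomorphic, mentioned in the
introduction.

\begin{proof}[Proof of Theorem \ref{intro:quasiorder}]
  Let $(U_a)_{a \in \NN}$ be given by Theorem \ref{thm:main}. Each $W_a$ is
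  $G_\delta$, hence Polish, and each $U_a$ is aperiodic, at most two-to-one,
  and continuous. As invariant embeddings are Kakutani embeddings and Kakutani
  embeddings are weak embeddings, we have $a \preceq b \iff U_a \Kemb U_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:equivalence}]
  Apply Theorem \ref{thm:main} to $E$. To see that (1) implies (2), fix
  invariant embeddings $\pi$ of $U_a$ into $U_b$ and $\pi'$ of $U_b$ into
  $U_a$. Invariant embeddings send invariant Borel sets to invariant Borel
  sets, so
  \[
    A = \bigcup_{n \in \N} (\pi' \circ \pi)^n(W_a \setminus \pi'(W_b))
  \]
  is invariant and Borel. As in the Schr\"oder-Bernstein theorem, the function
  that agrees with $\pi$ on $A$ and with $(\pi')^{-1}$ off of $A$ is a
  bijection, and it is a Borel isomorphism of $U_a$ with $U_b$.

  Clearly (2) implies (3) and (4). To see that each of these implies (1), it is
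  enough to find a weak embedding of $U_a$ into $U_b$. This is immediate in the
  case of (3). In the case of (4), let $A$ be the given subset of $W_a$, let
  $\pi$ be the isomorphism of first-return functions, and let $\alpha(x)$ be
  the first element of $A$ among $x, U_a(x), U_a^2(x), \ldots$ Then $\alpha$ is
  Borel, preserves $\le_{U_a}$, and is constant on no forward orbit. It is
  countable-to-one because $U_a$ is. So $\pi \circ \alpha$ is a weak embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:wqo}]
  For (1), apply Theorem \ref{intro:quasiorder} to equality. For (2), apply it
  to the pullback of the usual order through a Borel bijection from $\NN$ to
  $\R$.

  For (3), fix a $\Stwo$ set $A \subseteq \NN$ whose complement is not $\Stwo$,
  and apply Theorem \ref{intro:quasiorder} to the union of equality with
  $A \times A$. Set $U = U_b$ for some $b \in A$, so that
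  $U_a \Kemb U \iff a \in A$. Given a sequence $(O_n)_{n \in \N}$ as in (3),
  the complement of $A$ would be the union of the sets
  $\{a \mid O_n \Kemb U_a\}$. Each of these is $\Stwo$ by Proposition
  \ref{prop:upper}, and hence so is their union, contrary to the choice of $A$.
\end{proof}

\end{document}
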